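\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\qedsymbol}{Q.E.D.}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Maximal operators associated to hypersurfaces]{A short proof of the Ikromov--Kempe--M\"uller maximal theorem for hypersurfaces in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikromov, Kempe and M\"uller proved that the maximal operator associated to a small piece of a smooth, finite type hypersurface in $\RR^3$ is bounded on $L^p$ for $p>\max\{h,2\}$, where $h$ is Varchenko's height. We give a short proof of this theorem in its full generality.

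The surface, written as the graph of a function $\phi$, is decomposed along the roots of a single first derivative of $\phi$, and the pieces are estimated by the first and second derivative tests of van der Corput. The only deep input is local smoothing for plane curves of non-vanishing curvature. No adapted coordinates, stopping time algorithm, degenerate Airy integrals, damping or decoupling are needed, and smooth surfaces are treated directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Given a smooth hypersurface $S\subset\RR^n$ with surface measure $d\sigma$ and a density $\rho\in C_0^\infty(S)$, put
$$
A_tf(y):=\int_S f(y-ty')\rho(y')\,d\sigma(y'),\qquad \M f(y):=\sup_{t>0}|A_tf(y)|.
$$
The problem is to find the exponents $p$ for which $\|\M f\|_p\le C\|f\|_p$ holds for all Schwartz functions $f$.

For the sphere the answer is $p>n/(n-1)$, by the work of E.~M.~Stein \cite{St76} for $n\ge3$ and of J.~Bourgain \cite{Bo} for $n=2$. When the curvature vanishes, the range may be much smaller. A.~Iosevich \cite{Io} determined it for plane curves of finite type, by means of the local smoothing estimates of G.~Mockenhaupt, A.~Seeger and C.~D.~Sogge \cite{MSS1,MSS2}. In higher dimensions, Sogge and Stein \cite{SS} obtained boundedness for large $p$ if the Gaussian curvature nowhere vanishes to infinite order. Iosevich and E.~Sawyer \cite{IS} found the sharp condition for convex hypersurfaces of finite line type when $p>2$.

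\medskip
From now on let $n=3$, and fix $x^0\in S$. Since rotations commute with dilations, we may assume that near $x^0$ the surface consists of the points
$$
x^0+(x_1,x_2,\phi(x_1,x_2)),\qquad (x_1,x_2)\in\Om,
$$
where $\Om$ is a small open square centered at the origin, $\phi$ is smooth, and
\begin{equation}\label{1.1}
\phi(0,0)=0,\qquad\nabla\phi(0,0)=0 .
\end{equation}
We assume that $S$ is of finite type at $x^0$, i.e., that the Taylor series of $\phi$ is not zero. The height $h(x^0,S)$ is the height $h(\phi)$ in the sense of A.~N.~Varchenko \cite{Va}, whose definition is recalled in Section \ref{newton}. We write
$$
h:=h(\phi),\qquad H:=\max\{h,2\}.
$$
Our aim is a short proof of the following theorem of I.~A.~Ikromov, M.~Kempe and D.~M\"uller \cite[Theorem 1.2]{IKM}.

\begin{thm}\label{main}
Let $S\subset\RR^3$ be a smooth hypersurface which is of finite type at $x^0\in S$. Then $x^0$ has a neighborhood $U\subset S$ such that $\M$ is bounded on $L^p(\RR^3)$ for all $\rho\in C_0^\infty(U)$ and all $p>\max\{h(x^0,S),2\}$.
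\end{thm}

In \cite{IKM} the theorem is stated for surfaces whose affine tangent planes avoid the origin. It is also shown there that for such surfaces $p\ge h(x^0,S)$ is necessary when $\rho\ge0$ and $\rho(x^0)>0$. We shall not use this transversality condition. That it matters only for sharpness is also pointed out in \cite[Section 1.1]{BLMW}.

\medskip
The proof in \cite{IKM} starts from adapted coordinates and the principal root jet. It then requires a perturbation theory for maximal operators along finite type curves, a study of the roots of mixed homogeneous polynomials, a stopping time algorithm, and uniform estimates for integrals of degenerate Airy type. M.~Greenblatt \cite{Gr13,Gr21} developed a second approach, based on damping and resolution of singularities. It leaves out certain surfaces, such as those whose Hessian determinant is flat at $x^0$, but it allows for singular densities and also gives $L^p$-Sobolev estimates for a single average $A_t$ (see also \cite{Gr26}). More recently, S.~Oh \cite{Oh} used decoupling to prove a sharp local smoothing estimate for large $p$ for all finite type hypersurfaces. By interpolation with $L^2$ he deduced that Fourier decay of order $1/2$ implies boundedness of $\M$ for $p>2$.

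We follow Oh in interpolating a fixed time estimate with local smoothing at a large exponent. A weak form of his estimate suffices for this, and we derive it directly from \cite{MSS1,MSS2}. Our main contribution is an elementary route to the fixed time estimate. For a Borel set $E\subset\RR^2$ and $\eta\in C_0^\infty(\Om)$, put
$$
J(E,\xi):=\int_E e^{i(\xi_1x_1+\xi_2x_2+\xi_3\phi(x_1,x_2))}\,\eta(x_1,x_2)\,dx_1dx_2 .
$$
By a \emph{dyadic} number we mean one of $\frac12,\frac14,\frac18,\dots$.

\begin{thm}\label{decomp}
Let $\phi$ be a smooth function of finite type satisfying \eqref{1.1}. If $\Om$ is sufficiently small, then it is covered, up to a null set, by pairwise disjoint Borel sets $E_{r,w}$, with $r,w$ dyadic, such that $E=E_{r,w}$ satisfies
\begin{equation}\label{1.2}
|E|\le C\,rw,\qquad |J(E,\xi)|\le C\,\|\eta\|_{C^1}\; rw\,\big((rw)^H|\xi_3|\big)^{-1/2}
\end{equation}
for all $\eta\in C_0^\infty(\Om)$ and all $\xi$ with $\xi_3\ne0$. The constant $C$ depends only on $\phi$.
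\end{thm}

\subsection{Outline of the proof and organization of the article}

By interpolation between $L^2$ and $L^\infty$, the part of $A_t$ coming from $E_{r,w}$ has norm $O((rw)^{1-H/p}\la^{-1/p})$ on $L^p$ at frequencies $|\xi_3|\sim\la$. These bounds can be summed when $p>H$. The resulting factor $\la^{-1/p}$ exactly pays for the supremum in $t$, and any gain at one large exponent then permits summation in $\la$. Such a gain is obtained in Section \ref{curves}, and the argument is completed in Section \ref{proof}.

To prove Theorem \ref{decomp}, we factor the Taylor series of $\pa_2\phi$ in Section \ref{roots}. We then consider the boxes on which $x_1\sim r$ and the distance to the nearest real part $\psi(x_1)$ of a root is about $w$. Two sizes are attached to such a box: the variation $\om$ of $\phi$ across it, and the size $r^n$ of $\phi$ on the curve $x_2=\psi(x_1)$. In Section \ref{away} we show that van der Corput's lemma gives decay of order $1/2$ at the scale
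$$
\big(\om\max\{\om,r^n\}\big)^{1/2}.
$$
This geometric mean is at least $(rw)^h$, because $\phi$ vanishes at the origin to order at most $2h$. Only lower bounds for $h$ enter here. They follow from its definition as a supremum (Section \ref{newton}), so adapted coordinates never have to be found. What remains are thin strips along the real roots, which are treated in Section \ref{near}.

\medskip
Several ingredients are borrowed. Bi-dyadic decompositions along Puiseux roots go back to D.~H.~Phong and Stein \cite{PS}, and to V.~S.~Rychkov \cite{Ry} for smooth phases. The argument with conjugate roots in Lemma \ref{height} is familiar from the theory of adapted coordinates \cite{Va,PSS,IM}. The use of the roots of $\pa_2\phi$, and the splitting of the phase into its restriction to a curve and a remainder, occur in \cite[Section 7.3]{IKM}. The geometric mean above is implicit in the way the degenerate Airy estimate \cite[Theorem 9.3]{IKM} is applied there. Because we need no decay beyond the order $1/2$, we can replace that theorem by the short argument in Case 3 of Proposition \ref{boxes}.

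The results used without proof are Lemma \ref{vdc}, Theorem \ref{mss}, the formal Newton--Puiseux theorem, Borel's lemma, and the standard facts on interpolation and on the Hardy--Littlewood maximal operator. The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ never depend on $r,w,\xi,\la$ or $f$.

\section{Newton polyhedra and Puiseux changes of coordinates}\label{newton}

The \emph{Newton polyhedron} of $\phi$ is the convex hull of the quadrants $(A,B)+\RR_+^2$, taken over the monomials $x_1^Ax_2^B$ which occur in the Taylor series of $\phi$. Its \emph{distance} is the least $d$ for which it contains $(d,d)$. The \emph{height} $h(\phi)$ is the supremum of these distances over all smooth local coordinate systems at the origin.

Let $k\ge2$ be the order of vanishing of $\phi$ at the origin. In every coordinate system the Newton polyhedron lies in $\{A+B\ge k\}$ and contains $(k,k)$, so that
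\begin{equation}\label{2.1}
k/2\le h\le k .
\end{equation}
After rotating the coordinates $(x_1,x_2)$ and shrinking $\Om$, we may and shall assume that on a larger square
\begin{equation}\label{2.2}
|\pa_2^k\phi|\sim1,\qquad|\nabla\phi|\le1 .
\end{equation}

A \emph{Puiseux series} is a formal power series in $x^{1/q}$, for some integer $q\ge1$. For a non-zero formal power series $f=\sum c_{AB}x^Au^B$ in $x^{1/q}$ and $u$, and for $b>0$, put
$$
\nu_b(f):=\min\{A+bB:\ c_{AB}\ne0\}.
$$
The terms with $A+bB=\nu_b(f)$ form the \emph{$b$-principal part} $P(x,u)$ of $f$. We have $\nu_b(f_1f_2)=\nu_b(f_1)+\nu_b(f_2)$. Moreover, a substitution
\begin{equation}\label{2.3}
u\mapsto u+cx^b+\text{higher powers of }x\qquad(c=0\text{ is allowed})
\end{equation}
preserves $\nu_b$ and turns the $b$-principal part into $P(x,u+cx^b)$.

Apart from \eqref{2.1}, the next lemma is all that we need to know about the height.

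\begin{lemma}\label{height}
Let $\psi$ be a real Puiseux series without constant term, and denote by $\phi^\psi$ the formal series $\phi(x,\psi(x)+u)$. Then
$$
\nu_b(\phi^\psi)\le(1+b)h\qquad\text{for every }b>0 .
$$
\end{lemma}

\begin{proof}
If $\psi$ is a polynomial in $x$, then $(x,u)=(x_1,x_2-\psi(x_1))$ is a smooth coordinate system. The corresponding Newton polyhedron therefore contains $(h,h)$, which gives the claim. By \eqref{2.3}, the claim then also holds if all exponents less than $b$ which occur in $\psi$ are integers.

In the remaining case we have $\psi=\psi_0+cx^a+\cdots$, where $\psi_0$ is a polynomial, $c\ne0$, and $a<b$ is the first non-integer exponent. Let $P$ be the $a$-principal part of $\phi^{\psi_0}$, and put $\nu:=\nu_a(\phi^{\psi_0})\le(1+a)h$. Since $u^k$ occurs in $\phi^{\psi_0}$, we have $\nu\le ak$. Hence the non-zero polynomial $P(1,\cdot)$ has degree at most $k$. The exponents of $x$ in $P$ are integers, so that
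$$
P(1,e^{2\pi ia}u)=e^{2\pi i\nu}P(1,u).
$$
Thus $P(1,\cdot)$ vanishes to the same order $B\ge0$ at the two distinct points $c$ and $e^{2\pi ia}c$, and consequently $B\le k/2\le h$. The $a$-principal part of $\phi^\psi$ is $P(x,u+cx^a)$. It contains the monomial $x^Au^B$ with $A+aB=\nu$, whence
$$
\nu_b(\phi^\psi)\le A+bB=\nu+(b-a)B\le(1+b)h .
$$
\end{proof}

\section{Uniform estimates for curves and a gain for large $p$}\label{curves}

\subsection{Curves}

We first record van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St93} and the corresponding sublevel set estimate (see, e.g., \cite{CCW}).

\begin{lemma}\label{vdc}
Let $F$ be a smooth real function on an interval $I$ of length at most $1$, and let $\la,\mu>0$.
\begin{enumerate}
\item[(a)] If $|F'|\ge\mu$ and $F'$ is monotone, then $|\int_Ie^{i\la F}\eta|\le C\|\eta\|_{C^1}(\la\mu)^{-1}$.
\item[(b)] If $|F''|\ge\mu$, then $|\int_Ie^{i\la F}\eta|\le C\|\eta\|_{C^1}(\la\mu)^{-1/2}$.
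\item[(c)] If $|F^{(m)}|\ge\mu$ for some $m\ge1$, then $|\{|F|\le\ve\}|\le C_m(\ve/\mu)^{1/m}$ for all $\ve>0$.
\end{enumerate}
\end{lemma}

We shall use the local smoothing theorem of \cite{MSS1,MSS2} in the following form.

\begin{thm}[Mockenhaupt--Seeger--Sogge]\label{mss}
There are $N\in\NN$ and $\ve_0,\delta,C>0$ with the following property. Let $\gamma$ be smooth and real, with $\|\gamma(v)-v^2\|_{C^N([-2,2])}\le\ve_0$. Let $\chi\in C_0^\infty((-1,1))$, and put
$$
B_tf(y):=\int f\big(y-t(v,\gamma(v))\big)\chi(v)\,dv,\qquad y\in\RR^2 .
$$
If $\la\ge1$ and $\hat f$ is supported where $\la/2\le|\xi|\le2\la$, then
$$
\|B_tf\|_{L^4(\RR^2\times[1,2])}\le C\|\chi\|_{C^N}\,\la^{-(1+\delta)/4}\|f\|_4 .
$$
\end{thm}

To match this with the formulation in those articles, recall that by stationary phase $B_t$ is a Fourier integral operator of order $-1/2$ with phase $y\cdot\xi-tq(\xi)$, where the Hessian of $q$ has rank one. The constants depend only on finitely many derivatives of the phase and the symbol, and are stable under small perturbations. The theorem is used in the same uniform version in \cite{Io} and \cite[Section 3.1]{IKM}.

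Interpolating with the trivial bound on $L^\infty$ and summing over dyadic annuli, we obtain for $4\le p<\infty$
\begin{equation}\label{3.1}
\|B_tf\|_{L^p(\RR^2\times[1,2])}\le C_p\|\chi\|_{C^N}\,\la^{-(1+\delta)/p}\|f\|_p ,
\end{equation}
whenever $\hat f$ is supported where $|\xi|\ge\la\ge1$.

\subsection{Surfaces of finite type}

With a suitable $\eta\in C_0^\infty(\Om)$, our averaging operators take the form
\begin{equation}\label{3.2}
A_tf(y)=\int f\big(y-tx^0-t(x_1,x_2,\phi(x_1,x_2))\big)\,\eta(x_1,x_2)\,dx_1dx_2 .
\end{equation}
We make no assumption on the sign of $\eta$. The following is a weak form of \cite[Theorem 1.3]{Oh}.

\begin{prop}\label{gain}
There are $p_0\in[4,\infty)$ and $\ve>0$ such that
$$
\|A_tf\|_{L^{p_0}(\RR^3\times[1,2])}\lesssim\la^{-1/p_0-\ve}\|f\|_{p_0}
$$
whenever $\hat f$ is supported where $|\xi_3|\ge\la>0$.
\end{prop}

\begin{proof}
We may assume that $\la$ is large. Choose $\alpha>0$ so that $(1-3\alpha)(1+\delta)>1$, and put $\ell:=\la^{-\alpha}$. By Minkowski's inequality it suffices to estimate the integral in $x_2$, uniformly for fixed $x_1$. Write $\varphi:=\phi(x_1,\cdot)$. We decompose this integral by a partition of unity $\chi((x_2-c)/\ell)$, $c\in\ell\ZZ$, where $0\le\chi\in C_0^\infty((-1,1))$.

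The terms with $|\varphi''(c)|<\ell^{1/2}$ are supported where $|\varphi''|\le2\ell^{1/2}$. By \eqref{2.2} and Lemma \ref{vdc}(c), this set has measure $O(\ell^{1/(2k)})$; for $k=2$ it is empty. The sum of these terms thus has norm $O(\ell^{1/(2k)})$ on every $L^p$.

For each of the $O(1/\ell)$ other terms put $\kappa:=\ell^2\varphi''(c)/2$. Then $|\kappa|\ge\ell^{5/2}/2\ge\ell^3$, and by Taylor's formula
$$
\varphi(c+\ell v)=\varphi(c)+\ell\varphi'(c)v+\kappa\gamma(v),\qquad\|\gamma(v)-v^2\|_{C^N([-2,2])}\lesssim\ell^{1/2}.
$$
Let $\Lambda(v_1,v_2):=(\ell v_1,\ell\varphi'(c)v_1+\kappa v_2)$. Translations of $y$ which depend on $t$ do not change the norm in $L^p(\RR^3\times[1,2])$. Up to such a translation, our term equals
$$
\ell\int f\big(y_1,(y_2,y_3)-t\Lambda(v,\gamma(v))\big)\,\chi(v)\,\eta(x_1,c+\ell v)\,dv .
$$
For fixed $y_1$, the Fourier transform of $f(y_1,\Lambda\,\cdot)$ is supported where the second frequency variable has modulus at least $|\kappa|\la\ge\ell^3\la$. So by \eqref{3.1} the term has norm $O(\ell\,(\ell^3\la)^{-(1+\delta)/p})$. Altogether, for $4\le p<\infty$,
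$$
\|A_tf\|_{L^p(\RR^3\times[1,2])}\lesssim\big(\la^{-\alpha/(2k)}+\la^{-(1-3\alpha)(1+\delta)/p}\big)\|f\|_p ,
$$
and any $p_0>2k/\alpha$ will do.
\end{proof}

\section{Auxiliary statements on the roots of $\pa_2\phi$}\label{roots}

We now begin the proof of Theorem \ref{decomp}. By reflection it suffices to consider the half-plane $x_1>0$. We write $x$ for $x_1$, and $x$ will always be small.

\subsection{Factorization}

A \emph{Puiseux function} is a smooth function of $x^{1/q}$ near $0$. Its \emph{order} is the lowest exponent of $x$ in its formal expansion, and is $\infty$ if the expansion is zero. If $f$ has finite order $a$, then
\begin{equation}\label{4.1}
|f(x)|\sim x^a,\qquad|f^{(i)}(x)|\lesssim x^{a-i},\qquad\lim_{x\to0}\frac{xf'(x)}{f(x)}=a .
\end{equation}

The Taylor series of $\pa_2\phi$ has order $k-1$ and contains $x_2^{k-1}$. By the formal Newton--Puiseux theorem \cite[Ch.~1]{CA}, it therefore factors as
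$$
\mathcal U(x,x_2)\prod_{j=1}^{k-1}(x_2-\zeta_j(x)).
$$
Here $\mathcal U$ is a real formal power series with $\mathcal U(0,0)\ne0$, and the roots $\zeta_j$ are complex Puiseux series in a common variable $x^{1/q}$. Since $\nu_1$ of the product equals $k-1$, each $\zeta_j$ has order at least $1$.

Let $V$ be the real vector space spanned by the series $\re\zeta_j$ and $\im\zeta_j$. By Borel's lemma, every formal power series is the Taylor series of a smooth function. We apply this to $\mathcal U$ and to a basis of $V$, extend linearly, and from now on regard $\mathcal U$, the $\zeta_j$ and the elements of $V$ as functions. Then
\begin{equation}\label{4.2}
\pa_2\phi=\mathcal U\prod_{j=1}^{k-1}(x_2-\zeta_j(x))+R ,
\end{equation}
where $R$ is a smooth function of $(x^{1/q},x_2)$ which is flat at the origin. Each $f\in V$ either vanishes identically or has finite order at least $1$. In the second case $f$ has constant sign for small $x$, and in both cases
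\begin{equation}\label{4.3}
x\,|f|'\ge\tfrac12|f|\qquad\text{for small }x .
\end{equation}
We shall invoke this only for finitely many fixed elements of $V$.

\subsection{Domain decomposition}

Let $\psi_1<\dots<\psi_l$ be the distinct functions among the $\re\zeta_j$. We cut the half-plane along the graphs of the $\psi_i$ and of the $(\psi_i+\psi_{i+1})/2$. It suffices to treat each of the resulting $2l$ domains separately. After reflecting $x_2$ if necessary, we may assume that our domain lies directly above the graph of $\psi:=\psi_i$. In the area preserving coordinates $x$ and $u:=x_2-\psi(x)$, it is given by
$$
D:=\{(x,u):\ 0<u<\beta(x)\},
$$
where $\beta:=(\psi_{i+1}-\psi_i)/2\in V$ if $i<l$, and $\beta:=\infty$ if $i=l$. Put $z_j:=\zeta_j-\psi$. By construction,
\begin{equation}\label{4.4}
\text{for every $j$, either }\ \re z_j\le0\ \text{ or }\ \re z_j\ge2\beta .
\end{equation}
Keeping the names $\mathcal U$ and $R$ in the new coordinates, we write
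\begin{gather}
\phi(x,\psi(x)+u)=g(x)+\int_0^uG(x,u')\,du',\label{4.5}\\
g(x):=\phi(x,\psi(x)),\qquad G=\mathcal U\prod_{j=1}^{k-1}(u-z_j(x))+R .\notag
\end{gather}

From here on, $n\in[2,\infty]$ denotes the order of $g$, and $a_j\in[1,\infty]$ the order of $z_j$. Note that $a_j=\infty$ only if $z_j\equiv0$. Let $m\ge0$ be the number of such $j$, i.e., the multiplicity of $\psi$ as a root. With the convention $r^\infty=0$, put
$$
T=T(r,w):=\prod_{j=1}^{k-1}\max\{w,r^{a_j}\},\qquad\om=\om(r,w):=w\,T(r,w).
$$

\begin{lemma}\label{mean}
For $0<r,w<1$ we have $\ \om\max\{\om,r^n\}\ge(rw)^{2h}$.
\end{lemma}

\begin{proof}
Write $w=r^b$. The expansions of the two summands in \eqref{4.5} have no monomial in common, so that
$$
\nu_b(\phi^\psi)=\min\Big\{n,\ b+\sum_j\min\{b,a_j\}\Big\}.
$$
Lemma \ref{height} therefore says that
\begin{equation}\label{4.6}
\max\{\om(r,w),r^n\}\ge(rw)^h\qquad\text{for all }0<r,w<1 .
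\end{equation}
This settles the case $\om\ge r^n$. If $\om<r^n$, choose $W\in(w,1)$ with $\om(r,W)=r^n$. Then $r^n\ge(rW)^h$ by \eqref{4.6}. Since $\om$ is a product of $k\le2h$ factors, we also have $\om(r,w)\ge(w/W)^{2h}r^n$. Hence
$$
\om\,r^n\ge(w/W)^{2h}(rW)^{2h}=(rw)^{2h}.
$$
\end{proof}

Fix an integer $L\ge2$ which exceeds all finite numbers among $n,a_1,\dots,a_{k-1}$. A pair of dyadic numbers $(r,w)$ will be called \emph{admissible} if $m=0$ or $w\ge r^L$. Near the origin, $D$ is the disjoint union of the \emph{boxes}
$$
Q_{r,w}:=\{(x,u)\in D:\ r<x\le2r,\ w<u\le2w\},\qquad(r,w)\text{ admissible},
$$
and, if $m\ge1$, of the \emph{strips}
$$
\Sigma_r:=\{(x,u)\in D:\ r<x\le2r,\ u\le r^L\}.
$$
Since $\beta$ is increasing or infinite, all horizontal and vertical sections of these sets are intervals. By shrinking $\Om$, we may assume that $r$ and $w$ are as small as we please. The symbol $o(\cdot)$ refers to the limit $r+w\to0$.

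For an admissible pair, every factor of $T$ is at least $\max\{r,w\}^L$. The flat term is therefore negligible: for all $i,j\ge0$,
\begin{equation}\label{4.7}
(x\pa_x)^i\pa_u^jR=o(T)\qquad\text{for }r<x\le2r,\ 0\le u\le2w .
\end{equation}

\subsection{The distribution of $\pa_2\phi$ on a box}

\begin{lemma}\label{distr}
Let $(r,w)$ be admissible.
\begin{enumerate}
\item[(a)] If $r<x\le2r$ and $0\le u\le2w$, then $|G|+r^2|\pa_x^2G|\lesssim T$.
\item[(b)] Uniformly in $c\in\RR$ and $\ve>0$,
$$
\big|\{(x,u)\in Q_{r,w}:\ |G(x,u)-c|\le\ve T\}\big|\lesssim\ve\,rw .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(x\pa_x)^i\,\mathcal U=O(1)$ and $(x\pa_x)^i(u-z_j)=O(\max\{w,r^{a_j}\})$. The claim thus follows from Leibniz' rule and \eqref{4.7}.

\smallskip
(b) By \eqref{4.4} we have $u\le|u-z_j|$ in $D$, and hence also $|z_j|\le2|u-z_j|$. So $G_0:=\mathcal U\prod_j(u-z_j)$ satisfies $|G_0|\sim T$ on $Q_{r,w}$.

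Put $e:=\beta$ if $\beta$ is finite, and $e(x):=x$ otherwise. We foliate $D$ by the curves $u=ve(x)$, where $0<v<1$ in the first case and $v>0$ in the second. On such a curve, according to the two alternatives in \eqref{4.4},
$$
|u-\re z_j|=ve+|\re z_j|\qquad\text{or}\qquad|u-\re z_j|=(1-v)\beta+(\re z_j-\beta).
$$
The non-negative functions $e$, $|\re z_j|$, $|\im z_j|$ and, in the second alternative, $\re z_j-\beta$ all satisfy \eqref{4.3}. This inequality is preserved under non-negative linear combinations and under $(f_1,f_2)\mapsto(f_1^2+f_2^2)^{1/2}$. Hence it holds for $|u-z_j|$ along every curve.

Let $d/dx$ denote differentiation along a curve. Since $x\,du/dx=O(u)$, we have $x\,d\,\mathcal U/dx=o(1)$ and $x\,dR/dx=o(T)$ on $Q_{r,w}$. Consequently,
$$
x\Big|\frac{dG}{dx}\Big|\ge x\frac{d|G_0|}{dx}-o(T)\ge\frac{k-1}2\,|G_0|-o(T)\gtrsim T .
$$
As $e$ is increasing, each curve meets $Q_{r,w}$ over an interval of values of $x$. So on each curve the inequality $|G-c|\le\ve T$ confines $x$ to a set of measure $O(\ve r)$. Finally, $du\,dx=e(x)\,dv\,dx$, where $e(x)\sim e(r)$ and $v\lesssim w/e(r)$ on $Q_{r,w}$. Integration in $v$ gives (b).
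\end{proof}

\section{Estimation of the oscillatory integrals away from the real roots}\label{away}

We may assume that $\|\eta\|_{C^1}\le1$ and, by complex conjugation, that $\la:=\xi_3>0$. Put $s_j:=\xi_j/\la$ for $j=1,2$. We identify subsets of $D$ with the corresponding sets in the original coordinates and abbreviate $J(E):=J(E,\xi)$. Then
$$
J(E)=\int_Ee^{i\la F(x,u)}\,\eta(x,\psi(x)+u)\,dx\,du ,
$$
with the phase
$$
F(x,u):=g(x)+s_1x+s_2\psi(x)+s_2u+\int_0^uG(x,u')\,du' .
$$
The amplitude is bounded in $C^1$, because $\psi'$ is bounded. If $(r,w)$ is admissible, $r<x\le2r$ and $0\le u\le2w$, then Lemma \ref{distr}(a) gives
\begin{equation}\label{5.1}
\pa_uF=G+s_2,\qquad\pa_x^2F=g''+s_2\psi''+O(r^{-2}\om).
\end{equation}

By \eqref{2.2}, $\pa_u^kF$ does not vanish. So by Rolle's theorem every set $\{|\pa_uF|>\mu\}$ meets a vertical segment in $O(1)$ intervals on which $\pa_uF$ is monotone. This justifies all applications of Lemma \ref{vdc}(a) below.

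\begin{prop}\label{boxes}
If $(r,w)$ is admissible, then $E=Q_{r,w}$ satisfies \eqref{1.2}.
\end{prop}

\begin{proof}
Write $Q:=Q_{r,w}$. Clearly $|Q|\le rw$. For an interval $I\subset(r,2r]$, let $Q_I:=\{(x,u)\in Q:x\in I\}$. We estimate the part of $Q_I$ where $|\pa_uF|\le\ve T$ by Lemma \ref{distr}(b), and apply Lemma \ref{vdc}(a) in $u$ to the rest. This gives
$$
|J(Q_I)|\lesssim\ve\,rw+\frac{|I|}{\la\ve T}\qquad\text{for every }\ve>0 .
$$
Optimizing in $\ve$, we obtain
\begin{equation}\label{5.2}
|J(Q_I)|\lesssim rw\,\Big(\frac{|I|}r\Big)^{1/2}(\la\om)^{-1/2}.
\end{equation}
(This plays the role of the mixed derivative van der Corput lemma used by Greenblatt, cf.\ \cite[Lemma 2.3]{Gr26}.)

Let $c_0>0$ be a small constant depending only on $\phi$, to be fixed in Case 3.

\medskip
\noindent{\bf Case 1.} $\om\ge c_0r^n$.

Lemma \ref{mean} shows that $\om\gtrsim(rw)^h\ge(rw)^H$, so it suffices to take $I=(r,2r]$ in \eqref{5.2}.

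\medskip
\noindent{\bf Case 2.} $|s_2|\ge c_0$.

If $\Om$ is small enough, then $|\pa_uF|>c_0/2$ on $Q$. By the trivial bound and Lemma \ref{vdc}(a),
$$
|J(Q)|\lesssim rw\min\{1,(\la w)^{-1}\}\le rw\,(\la w)^{-1/2}.
$$
This is sufficient, since $w\ge(rw)^H$.

\medskip
\noindent{\bf Case 3.} $\om<c_0r^n$ and $|s_2|<c_0$.

Here $n$ is finite, and $|g''|\sim r^{n-2}$ because $n\ge2$. Put
$$
\theta:=(\om/r^n)^{1/2}<c_0^{1/2},\qquad K:=\psi''/g'',
$$
and let
$$
I:=\{x\in(r,2r]:\ |1+s_2K(x)|\le\theta\}.
$$
We claim that $I$ is empty or an interval of length $O(\theta r)$. Indeed, $K$ is the quotient of the Puiseux functions $x^2\psi''$ and $x^2g''$, and the second of these has order $n$. If the first has order at least $n$, then $K$ is bounded, and $I$ is empty for small $c_0$. Otherwise $xK'/K$ tends to a negative limit, by \eqref{4.1}. Then $K$ is monotone, and on $I$ we have $|s_2K'|\sim|s_2K|/r\sim1/r$. This proves the claim.

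By \eqref{5.2}, it follows that
$$
|J(Q_I)|\lesssim rw\,(\la\om/\theta)^{-1/2}.
$$
On $Q\setminus Q_I$, we see from \eqref{5.1} that
$$
|\pa_x^2F|\ge\theta|g''|-C\theta^2r^{n-2}\gtrsim\theta r^{n-2},
$$
provided $c_0$ is small. Each horizontal section of this set consists of at most two intervals. Lemma \ref{vdc}(b), applied in $x$, thus yields
$$
|J(Q\setminus Q_I)|\lesssim w\,(\la\theta r^{n-2})^{-1/2}=rw\,(\la\theta r^n)^{-1/2}.
$$
Finally, by our choice of $\theta$ and Lemma \ref{mean},
$$
\om/\theta=\theta r^n=(\om r^n)^{1/2}\ge(rw)^h\ge(rw)^H .
$$
\end{proof}

\section{Estimation of the oscillatory integrals near the real roots}\label{near}

There remain the strips $\Sigma_r$, which are present only if $m\ge1$.

\begin{prop}\label{strips}
Let $m\ge1$. Up to a null set, $\Sigma_r$ is a disjoint union of (possibly empty) Borel sets $\Sigma_{r,w}$, with $w\le r^L$ dyadic, such that $E=\Sigma_{r,w}$ satisfies \eqref{1.2}.
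\end{prop}

\begin{proof}
Put $w_0:=r^L$. The pair $(r,w_0)$ is admissible. So \eqref{4.7}, Lemma \ref{distr}(a) and \eqref{5.1} hold on $\Sigma_r$, with $w=w_0$.

\medskip
\noindent{\bf Case 1.} $n<\infty$.

We take the single set $\Sigma_{r,w_0}:=\Sigma_r$. Since $m\ge1$ and $L>n$, we have
$$
\om(r,w_0)\le T(r,w_0)\le w_0=o(r^n).
$$
If $|s_2|\ge r^n$, then $|\pa_uF|>r^n/2$ on $\Sigma_r$, and Lemma \ref{vdc}(a) gives
$$
|J(\Sigma_r)|\lesssim rw_0\min\{1,(\la r^nw_0)^{-1}\}\le rw_0\,(\la r^nw_0)^{-1/2}.
$$
If $|s_2|<r^n$, then $s_2\psi''=O(r^{n-1})$. Hence $|\pa_x^2F|\sim r^{n-2}$, and Lemma \ref{vdc}(b) gives the better bound $|J(\Sigma_r)|\lesssim rw_0(\la r^n)^{-1/2}$. Both bounds imply \eqref{1.2}, because $r^nw_0\ge w_0^2\ge(rw_0)^H$.

\medskip
\noindent{\bf Case 2.} $n=\infty$.

Let $A$ be the sum of the finite $a_j$. Since these are less than $L$, \eqref{4.6} shows that
\begin{equation}\label{6.1}
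r^Aw^{m+1}=\om(r,w)\ge(rw)^H\qquad\text{for }0<w\le w_0 .
\end{equation}
Write $G=u^mG_1+R$, with $G_1:=\mathcal U\prod_{a_j<\infty}(u-z_j)$. On $\Sigma_r$ we have $u=o(|z_j|)$ whenever $a_j<\infty$. Hence $|G_1|\sim r^A$, and $u^i\pa_u^iG_1=o(r^A)$ for $i\ge1$. Together with \eqref{4.7}, this gives
\begin{equation}\label{6.2}
|\pa_u^{m+1}F|=|\pa_u^mG|\sim r^A\qquad\text{on }\Sigma_r .
\end{equation}

If $m=1$, we again take the single set $\Sigma_{r,w_0}:=\Sigma_r$. If $m\ge2$, we let $\Sigma_{r,w}$ consist of those points of $\Sigma_r$ for which $w$ is the largest dyadic number such that
$$
w\le w_0\qquad\text{and}\qquad|\pa_uG|\ge r^Aw^{m-1}.
$$
These sets do not depend on $\xi$, and by \eqref{6.2} they cover $\Sigma_r$ up to a null set. By Rolle's theorem, each vertical section of $\Sigma_{r,w}$ consists of $O(1)$ intervals. Its measure is $O(w)$. This is trivial for $w=w_0$. For $w<w_0$ it follows from \eqref{6.2} and Lemma \ref{vdc}(c), since then $|\pa_uG|<r^A(2w)^{m-1}$.

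For every $m\ge1$ we thus have $|\Sigma_{r,w}|\lesssim rw$, and $|\pa_u^2F|\gtrsim r^Aw^{m-1}$ on $\Sigma_{r,w}$. Lemma \ref{vdc}(b), applied in $u$, yields
$$
|J(\Sigma_{r,w})|\lesssim r\,(\la r^Aw^{m-1})^{-1/2}=rw\,(\la r^Aw^{m+1})^{-1/2},
$$
and \eqref{6.1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
Let $E_{r,w}$ be the union of those sets $Q_{r,w}$ and $\Sigma_{r,w}$ which meet $\Om$, taken over the finitely many domains $D$ in both half-planes. Then apply Propositions \ref{boxes} and \ref{strips}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Choose $\Om$ so that \eqref{2.2} and Theorem \ref{decomp} hold, and let $U$ be the corresponding piece of $S$. This choice depends neither on $p$ nor on $\rho$. The case $p=\infty$ is trivial, so let $H<p<\infty$.

\subsection{The fixed time estimate}

Choose $\chi\in C_0^\infty(\RR\setminus\{0\})$ with $\chi(s)=1$ for $1/16\le|s|\le4$. For $\la\ge1$, let $\Pi_\la$ be the Fourier multiplier operator with symbol $\chi(\xi_3/\la)$. Let $A_t^{r,w}$ be given by \eqref{3.2}, with the integration restricted to $E_{r,w}$. Its multiplier has modulus $|J(E_{r,w},-t\xi)|$. So for $1\le t\le2$, Theorem \ref{decomp} shows that
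$$
\|A_t^{r,w}\Pi_\la\|_{\infty\to\infty}\lesssim rw,\qquad\|A_t^{r,w}\Pi_\la\|_{2\to2}\lesssim rw\,\big((rw)^H\la\big)^{-1/2}.
$$
We interpolate and sum over all dyadic $r$ and $w$. Since $p>H$, we obtain
\begin{equation}\label{7.1}
\|A_t\Pi_\la\|_{p\to p}\lesssim\la^{-1/p}\sum_{r,w}(rw)^{1-H/p}\lesssim\la^{-1/p}.
\end{equation}

\subsection{The supremum over $1\le t\le2$}

We claim that for some $\ve=\ve(p)>0$,
\begin{equation}\label{7.2}
\|A_t\Pi_\la f\|_{L^p(\RR^3\times[1,2])}\lesssim\la^{-1/p-\ve}\|f\|_p .
\end{equation}
For $p=p_0$ this follows from Proposition \ref{gain}. Otherwise choose $p_1\in(H,\infty)$ so that $p$ lies strictly between $p_0$ and $p_1$, and interpolate the estimate at $p_0$ with \eqref{7.1} at $p_1$.

Now suppose that $\hat f$ is supported where $\la/2\le|\xi|\le2\la$. Since $|\nabla\phi|\le1$, integration by parts shows that $\widehat{\rho\,d\sigma}$ and all its derivatives decay rapidly in the region $|\xi_3|\le|\xi|/4$. Hence $\|A_t(1-\Pi_\la)f\|_p\lesssim\la^{-N}\|f\|_p$ for every $N$, and for such $f$ we may omit $\Pi_\la$ in \eqref{7.2}.

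The derivative $\pa_tA_tf$ is a sum of three averages of the form \eqref{3.2}, with other amplitudes in $C_0^\infty(\Om)$, applied to the functions $\pa_jf$. Since $\|\pa_jf\|_p\lesssim\la\|f\|_p$, it satisfies the same estimate with an extra factor $\la$. We now apply the elementary inequality
$$
\sup_{1\le t\le2}|v(t)|^p\le\int_1^2|v|^p\,dt+p\int_1^2|v|^{p-1}|v'|\,dt
$$
to $v(t)=A_tf(y)$, integrate in $y$ and use H\"older's inequality. The result is
\begin{equation}\label{7.3}
\Big\|\sup_{1\le t\le2}|A_tf|\Big\|_p\lesssim\la^{-\ve}\|f\|_p .
\end{equation}

\subsection{The supremum over all $t>0$}

This step is standard. For a Schwartz function $f$, let $f_i$, $i\in\ZZ$, be its Littlewood--Paley pieces, with $\hat f_i$ supported where $2^{i-1}\le|\xi|\le2^{i+1}$. Interpolation between $p=2$ and $p=\infty$ gives $\sum_i\|f_i\|_p^p\lesssim\|f\|_p^p$.

If $2^{-i}\le t\le2^{1-i}$, then $A_t(\sum_{i'\le i}f_{i'})$ is the convolution of $f$ with a kernel bounded by $C\,2^{3i}(1+2^i|y|)^{-4}$. It is therefore dominated by the Hardy--Littlewood maximal function $M_{HL}f$. Consequently,
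$$
\M f\lesssim M_{HL}f+\sum_{j\ge1}\Big(\sum_{i\in\ZZ}\ \sup_{2^{-i}\le t\le2^{1-i}}|A_tf_{i+j}|^p\Big)^{1/p}.
$$
By scaling and \eqref{7.3} with $\la=2^j$, the $L^p$-norm of the $j$-th term is at most
$$
C\,2^{-\ve j}\Big(\sum_i\|f_{i+j}\|_p^p\Big)^{1/p}\lesssim2^{-\ve j}\|f\|_p .
$$
Summation in $j$ proves Theorem \ref{main}. \qed

\begin{remark}
For $h>2$, Theorem \ref{decomp} also gives the uniform Fourier decay estimate of \cite[Theorem 1.10]{IKM}. There are fewer than $j$ dyadic pairs with $rw=2^{-j}$. So for $|\xi_3|\ge|\xi|/4\ge2$,
$$
|\widehat{\rho\,d\sigma}(\xi)|\lesssim\sum_{j\ge2}j\,2^{-j}\min\big\{1,(2^{-jh}|\xi|)^{-1/2}\big\}\lesssim|\xi|^{-1/h}\log|\xi| ,
$$
and in the region $|\xi_3|\le|\xi|/4$ the decay is rapid.
\end{remark}

\end{document}
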